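\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=1.12in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\eps}{\varepsilon}
\newcommand{\Bad}{\operatorname{Bad}}
\newcommand{\dimH}{\dim_{\mathrm H}}
\newcommand{\cU}{\mathcal U}
\newcommand{\cR}{\mathcal R}
\newcommand{\cF}{\mathcal F}

\title[Uniform Littlewood counterexamples on curves]{The uniform Littlewood conjecture fails on every smooth curve not contained in a rational line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\cU$ be the set of counterexamples to the uniform Littlewood conjecture, that is, of pairs with
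$$
 \limsup_{Q\to\infty}Q\min_{1\le n\le Q}\|n\xi\|\,\|n\zeta\|>0.
$$
Shulga showed that the counterexamples with $\xi$ badly approximable have Hausdorff dimension at least $3/2$. Neckrasov, Wu and Yang showed that $\cU$ is winning in the plane, on curves satisfying a curvature condition, and on lines satisfying a Diophantine condition.

The set $\cU$ misses the union $\cR$ of all rational lines. We prove that this is the only obstruction: $\cU\cup\cR$ is absolutely winning on every regular $C^{1,1}$ curve. The statement is false for $C^{1,\alpha}$ curves with any $\alpha<1$. It follows that $\cU$ is absolutely winning on every irrational line, and has full dimension on every regular $C^2$ curve that does not lie in a rational line. We also determine exactly which directions Alice needs in order to win the hyperplane game for $\cU\cup\cR$.
\end{abstract}

\maketitle

\section{Introduction}

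Let $\|\cdot\|$ denote the distance to $\Z$, and put
$$
 L(\xi,\zeta)=\limsup_{Q\to\infty}Q\min_{1\le n\le Q}\|n\xi\|\,\|n\zeta\|,
 \qquad
 \cU=\{(\xi,\zeta)\in\R^2:L(\xi,\zeta)>0\}.
$$
Bandi, Fregoli and Kleinbock \cite{BFK} proved that $\cU$ is a Lebesgue null set and asked whether it is empty. An affirmative answer, known as the uniform Littlewood conjecture (ULC), would imply the classical conjecture of Littlewood. Schleischitz \cite{Schleischitz} showed that $\cU$ is in fact residual, and Moshchevitin \cite{Moshchevitin} found an elementary construction of counterexamples.

Let $F_A$ be the set of irrationals in $(0,1)$ with partial quotients at most $A$, let $\delta_A=\dimH F_A$, and let $\Bad_1$ be the set of badly approximable numbers. Shulga \cite[Theorem~1.1]{Shulga} proved that
\begin{equation}\label{eq:shulga}
 \dimH\bigl(\cU\cap(F_A\times\R)\bigr)\ge2\delta_A-\frac12
 \qquad\text{if }\delta_A>\frac{\sqrt{21}-1}4,
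\end{equation}
and hence that $\dimH(\cU\cap(\Bad_1\times\R))\ge3/2$. Independently, Neckrasov, Wu and Yang \cite{NWY} proved that $\cU$ is hyperplane absolute winning, which raises $3/2$ to $2$. On the other hand, Mirzadeh \cite{Mirzadeh} showed that each set $\{L\ge c\}$ with $c>0$ has dimension less than $2$.

Being winning in the plane says nothing about an individual curve. It is also shown in \cite{NWY} that $\cU$ is absolutely winning on a regular $C^2$ curve if the points of nonzero curvature are absolutely winning on it, and on the line $\zeta=a\xi+b$ if
$$
 a\ne0\quad\text{and}\quad
 \liminf_{q\to\infty}q^{2-\eps}\max\{\|qa\|,\|qb\|\}>0
 \quad\text{for some }\eps>0.
$$
The remaining irrational lines are left open there.

Call a line \emph{rational} if it has an equation with integer coefficients, and \emph{irrational} otherwise. Let $\cR$ be the union of the rational lines. Then $\cU\cap\cR=\varnothing$, as observed in \cite{NWY}. Indeed, suppose that $m+a\xi+b\zeta=0$ with integer coefficients and, say, $b>0$. Dirichlet's theorem gives $n'\le Q/b$ with $\|n'\xi\|\le b/Q$, and for $n=bn'$ both $\|n\xi\|$ and $\|n\zeta\|$ are $O(1/Q)$.

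A \emph{regular curve} is a $C^1$ map $\varphi:I\to\R^2$, defined on an open interval, whose derivative does not vanish. It is of class $C^{1,\alpha}$ if $\varphi'$ is locally $\alpha$-H\"older. A set $E\subset\R^2$ is \emph{absolutely winning on $\varphi$} if $\varphi^{-1}(E)\cup(\R\setminus I)$ is winning for McMullen's absolute game, which is recalled in Section~\ref{sec:thin}. Our main result has no curvature hypothesis and no Diophantine hypothesis.

\begin{theorem}\label{thm:curves}
The set $\cU\cup\cR$ is absolutely winning on every regular $C^{1,1}$ curve. In particular, $\cU$ is absolutely winning on such a curve if and only if the complement of each rational line is absolutely winning on it.
\end{theorem}

This contains both results of \cite{NWY} on $\cU$ along curves and lines. It settles all remaining lines, and it replaces \eqref{eq:shulga} by an equality valid for an arbitrary set of irrational first coordinates.

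\begin{corollary}\label{cor:main}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item The set $\cU$ is absolutely winning on every irrational line, and more generally on every regular analytic curve not contained in a rational line.
\item A regular $C^2$ curve either lies in a rational line and misses $\cU$, or meets $\cU$ in a set of Hausdorff dimension $1$.
\item For every nonempty $E\subset\R\setminus\Q$ and every $A\ge2$,
$$
 \dimH\bigl(\cU\cap(E\times\R)\bigr)=\dimH E+1,
 \qquad
 \dimH\bigl(\cU\cap(E\times F_A)\bigr)=\dimH E+\delta_A.
$$
\end{enumerate}
\end{corollary}

The regularity in Theorem~\ref{thm:curves} is optimal on the H\"older scale.

\begin{theorem}\label{thm:sharp}
There is a regular curve, of class $C^{1,\alpha}$ for every $\alpha<1$, on which $\cU\cup\cR$ is not absolutely winning.
\end{theorem}

Behind Theorem~\ref{thm:curves} is a sharp form of the planar winning property. For a nonempty set $D$ of directions, call a subset of $\R^2$ \emph{$D$-winning} if Alice can win the hyperplane absolute game using only lines with direction in $D$.

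\begin{theorem}\label{thm:directions}
Let $D$ be a nonempty closed set of directions. Then $\cU\cup\cR$ is $D$-winning if and only if $D$ contains both the horizontal and the vertical direction. Moreover, $\{t:(t,f(t))\in\cU\cup\cR\}$ is absolutely winning for every bi-Lipschitz function $f:\R\to\R$.
\end{theorem}

Since $\cR$ is a countable union of lines, Theorem~\ref{thm:directions} implies that $\cU$ is hyperplane absolute winning.

The results of \cite{NWY} also give lower bounds along any prescribed sequence $Q_m$ with $Q_{m+1}\gg Q_m^{1+\eps}$. That refinement cannot hold on all irrational lines, because the numbers $\xi$ with $\liminf_m Q_m\min_{n\le Q_m}\|n\xi\|=0$ form a dense $G_\delta$ set. In our proof, Alice instead chooses $Q$ during the game. When Bob approaches a rational line that she cannot delete, she doubles $Q$. If this goes on forever, then one and the same line is responsible each time, and the outcome lies on it.

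Several of our tools are borrowed. Attaching a rational line of small height to each rational point is an idea of Badziahin, Pollington and Velani \cite{BPV}, developed for games by An \cite{An} and used for ULC in \cite{NWY}. The thin sets of Section~\ref{sec:thin} are a static version of the potential game of Fishman, Simmons and Urba\'nski \cite[Appendix~C]{FSU}. In Section~\ref{sec:curves} we use the stability of lower bounds under perturbations of size $O(q^{-2})$, as in \cite{Moshchevitin,Shulga}.

\section{Thin sets and games}\label{sec:thin}

We write $X\ll Y$ or $X=O(Y)$ for $|X|\le CY$, where $C$ is absolute unless a subscript indicates otherwise. Let $d\in\{1,2\}$. Dyadic cubes in $\R^d$ are half-open and have side $|S|=2^{-j}$ with $j\ge0$. A \emph{strip} is a set $T=\{x\in\R^d:x_i\in J\}$, where $J$ is a compact interval of positive length. Its width is $|T|=|J|$. Thus strips in the plane are horizontal or vertical, and strips in $\R$ are intervals.

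The hyperplane absolute game \cite{BFKRW} has a parameter $\beta\in(0,1/3)$. Bob starts with a closed ball $B_0\subset\R^d$. When he has chosen a ball $B_i$ of radius $\rho_i$, Alice deletes the closed $\beta\rho_i$-neighbourhood of an affine hyperplane. Bob then chooses, in what remains of $B_i$, a closed ball $B_{i+1}$ of radius $\rho_{i+1}\ge\beta\rho_i$. A set is winning if, for every $\beta$, Alice can ensure that either $\rho_i\not\to0$ or the limit point belongs to the set. For $d=1$ this is the absolute game of McMullen \cite{McMullen}.

We use the following standard facts about absolutely winning subsets of $\R$; see \cite{McMullen,BFKRW}. They are closed under countable intersections and include the complements of countable sets. They meet every open interval in a set of dimension $1$. They meet every compact Ahlfors $s$-regular set, $s>0$, in a set of dimension $s$.

Call $E\subset\R^d$ \emph{thin} if, for every $\gamma\in(0,1)$ and $\eta>0$, one can attach to each dyadic cube $S$ a countable family $\cF(S)$ of strips so that
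\begin{equation}\label{eq:thin}
 \sum_{T\in\cF(S)}|T|^\gamma\le\eta|S|^\gamma
 \quad\text{for all }S,
 \qquad
 E\subset\bigcup_S\bigcup_{T\in\cF(S)}(S\cap T).
\end{equation}
Points of the last union are said to be \emph{covered}.

\begin{lemma}\label{lem:thin}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item A countable union of thin sets is thin.
\item If $Z\subset\R$, every coordinate of $\varphi:Z\to\R^d$ is bi-Lipschitz, and $E\subset\R^d$ is thin, then $\varphi^{-1}(E)$ is thin.
\item If $E$ is thin, then Alice wins the game for $\R^d\setminus E$ using only hyperplanes of the form $x_i=\mathrm{const}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), use $2^{-m}\eta$ for the $m$th set. For (ii), let $M$ be a common bi-Lipschitz constant. If $J$ is a dyadic interval, then $\varphi(J\cap Z)$ meets $O_M(1)$ dyadic cubes $S$ of side $|J|$. For each $T\in\cF(S)$, attach to $J$ an interval of length $M|T|$ containing $\varphi^{-1}(T)$. This gives \eqref{eq:thin} with $O_M(\eta)$ in place of $\eta$.

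For (iii), put $N=d\lceil2/\beta\rceil$ and choose $\gamma$ with $\beta^{-\gamma}(1-1/N)\le1-1/(2N)$. After seeing $B_0$, Alice fixes a small $\eta$ and families as in \eqref{eq:thin}. Let
$$
 \Phi_i=\sum_{\substack{S\cap B_i\ne\varnothing\\|S|\ge\rho_i}}\ 
 \sum_{\substack{T\in\cF(S)\\T\cap B_i\ne\varnothing}}\left(\frac{|T|}{\rho_i}\right)^\gamma.
$$
Only finitely many cubes occur in $\Phi_0$, so $\Phi_0\le(\beta/2)^\gamma$ if $\eta$ is small.

Suppose that $\Phi_i\le(\beta/2)^\gamma$. Every strip occurring in $\Phi_i$ then has width at most $\beta\rho_i/2$. Cover each coordinate projection of $B_i$ by $\lceil2/\beta\rceil$ intervals of length $\beta\rho_i$. Their midpoints determine $N$ hyperplanes, and each of the strips lies in the $\beta\rho_i$-neighbourhood of one of them. Alice can therefore delete strips accounting for at least $\Phi_i/N$. There are $O_\beta(1)$ cubes that meet $B_{i+1}$ and satisfy $\rho_{i+1}\le|S|<\rho_i$. Hence
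$$
 \Phi_{i+1}\le\left(1-\frac1{2N}\right)\Phi_i+O_\beta(\eta)\le(\beta/2)^\gamma
$$
if $\eta$ is small. So $\Phi_i$ stays bounded. If $\rho_i\to0$ and the limit point were covered, a single term of $\Phi_i$ would tend to infinity. Thus the limit point is not in $E$.
\end{proof}

\section{Rational points and lines at a fixed level}\label{sec:level}

Let $k_0$ be a sufficiently large integer, and put
$$
 \eps=2^{-k_0},\qquad \sigma=\eps^4,\qquad c=\eps^8.
$$
Fix an integer $Q\ge1$, called the \emph{level}. We treat two settings at once.
\begin{itemize}
\item In the \emph{planar setting}, $\tau=1$ and $\Omega=\R^2$.
\item In the \emph{vertical setting}, $\tau=0$ and $\Omega=\{\xi\}\times\R$, where $\xi$ satisfies
\begin{equation}\label{eq:vertical}
 \|n\xi\|\ge\frac1{8Q}\qquad(1\le n\le Q).
\end{equation}
\end{itemize}
A \emph{cell} $S$ is a nonempty intersection of $\Omega$ with a dyadic square, and $|S|$ is the side of that square. Two points of $S$ satisfy $|\xi-\xi'|\le\tau|S|$ and $|\zeta-\zeta'|\le|S|$.

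Let $\theta=(\xi,\zeta)\in\Omega$. For a vector $v=(n,p,r)\in\Z^3$ and a \emph{form} $\ell=(m,a,b)\in\Z^3$, write
$$
 x=n\xi-p,\qquad y=n\zeta-r,\qquad
 \ell(\theta)=m+a\xi+b\zeta,\qquad H(\ell)=\max\{\tau|a|,|b|\}.
$$
We say that $\ell$ \emph{passes through} $v$ if $mn+ap+br=0$. In that case $n\ell(\theta)=ax+by$. The cross product $v\times v'$ is a form passing through $v$, and its last two coefficients are
\begin{equation}\label{eq:cross-points}
 a=ny'-n'y,\qquad b=n'x-nx'.
\end{equation}
For the vector $\ell\times\ell'$ we have
\begin{equation}\label{eq:cross-lines}
 n=ab'-a'b,\qquad x=b'\ell(\theta)-b\ell'(\theta),\qquad y=a\ell'(\theta)-a'\ell(\theta).
\end{equation}

\medskip
\noindent\emph{Obstacles.}
A \emph{point obstacle} for $\theta$ at level $Q$ is a primitive vector $v$ with
$$
 1\le n\le Q,\qquad |x|,|y|\le1,\qquad |xy|\le c/Q.
$$
A \emph{line obstacle} is a primitive form $\ell$ with
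$$
 1\le\max\{|a|,|b|\}\le Q,\qquad |ab|\le\sigma Q,\qquad |\ell(\theta)|\le\sigma/Q.
$$
Their \emph{widths} are, respectively,
$$
 \frac{c}{Qn\max\{|x|,\tau|y|,\tau\sqrt{c/Q}\}}
 \qquad\text{and}\qquad
 \frac{\sigma}{QH(\ell)}.
$$
In the vertical setting \eqref{eq:vertical} excludes $x=0$ and $b=0$, so all widths are finite. A line obstacle is \emph{slanted} if $\tau\min\{|a|,|b|\}>\eps H(\ell)$. There are no slanted obstacles in the vertical setting.

Each $\theta$ has finitely many obstacles at level $Q$. Let $W(\theta,Q)$ be the largest of their widths, or $0$ if there are none. A point obstacle has width at least $c/Q^2$. Since dividing a vector by the gcd of its coordinates preserves the defining inequalities, we obtain
\begin{equation}\label{eq:goal}
 W(\theta,Q)<\frac c{Q^2}
 \quad\Longrightarrow\quad
 Q\min_{1\le n\le Q}\|n\xi\|\,\|n\zeta\|>c.
\end{equation}

The first lemma says that two independent small forms produce a wide point obstacle.

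\begin{lemma}\label{lem:two-lines}
Let $A\ge0$ and $B,\lambda>0$ satisfy
\begin{equation}\label{eq:two-lines}
\begin{gathered}
 \tau A\le B,\qquad 2AB\le Q,\qquad 2\lambda\max\{A,B\}<Q,\\
 4\lambda^2AB\le cQ,\qquad QB\,W(\theta,Q)<\lambda.
\end{gathered}
\end{equation}
Then any two forms with $|a|\le A$, $|b|\le B$ and $|\ell(\theta)|\le\lambda/Q$ are proportional.
\end{lemma}

\begin{proof}
Otherwise their cross product $v$ is nonzero, and \eqref{eq:cross-lines} gives
$$
 |n|\le2AB\le Q,\qquad |x|\le\frac{2B\lambda}Q<1,\qquad |y|\le\frac{2A\lambda}Q<1.
$$
In particular $|xy|\le c/Q$. If $n=0$, then $x$ and $y$ are integers, so $v=0$. Hence $n\ne0$, and after division by an integer $v$ becomes a point obstacle satisfying the same bounds. As $\tau A\le\sqrt{AB}$, we have
$$
 n\max\{|x|,\tau|y|\}\le\frac{4AB^2\lambda}Q\le\frac{cB}\lambda,
 \qquad
 \tau n\sqrt{\frac cQ}\le2B\sqrt{\frac{cAB}Q}\le\frac{cB}\lambda.
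$$
The width of $v$ is thus at least $\lambda/(QB)>W(\theta,Q)$, a contradiction.
\end{proof}

The next proposition is the main counting statement. What matters is that the number of strips grows only linearly in $k$.

\begin{proposition}\label{prop:strips}
For every cell $S$ and every $k\ge k_0$ there is a family $\cF(S,Q,k)$ of $O(k)$ strips of width $5\cdot2^{-k}|S|$ with the following property. Suppose that $w=W(\theta,Q)>0$ is attained by an obstacle which is not slanted. Then there are $k\ge k_0$ and a cell $S\ni\theta$ such that $\theta$ lies in a strip of $\cF(S,Q,k)$ and
\begin{equation}\label{eq:scale}
 2^kw\le|S|<2^{k+1}w,\qquad 4^kw\le1.
\end{equation}
In the vertical setting all the strips are horizontal. Moreover, in that setting either $k=k_0$ and $w\le\sigma/Q$, or $w$ is the width of a point obstacle $(n,p,r)$ with
\begin{equation}\label{eq:gcd}
 \left|\zeta-\frac rn\right|\le w\le\frac{4^{-k}}{n\gcd(n,p)}.
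\end{equation}
\end{proposition}

\begin{proof}
For each such $\theta$, fix one widest obstacle that is not slanted. The planar setting is symmetric in the two coordinates, so there it suffices to cover the points whose obstacle has $|x|\ge|y|$ or $|b|\ge|a|$. We cover these, and all points in the vertical setting, by horizontal strips.

We shall assign to $\theta$ an integer $k\ge k_0$ with $4^kw\le1$. The cell $S$ is then determined by \eqref{eq:scale}, and we must cover the points with a given pair $(S,k)$. Put $K=2^k$. Primes refer to a second point $\theta'$ with the same $(S,k)$, so that $w/2<w'<2w$.

\medskip
\noindent\emph{Step 1: line obstacles.}
Here $H(\ell)=|b|$ and $\tau|a|\le\eps|b|$. Assign $k=k_0$. Then $w\le\sigma/Q$ and $4^kw\le1$. For two such points,
$$
 |\ell'(\theta)|\le\frac\sigma Q+2|b'||S|\le\frac{(1+4K)\sigma}Q\le\frac{5\eps^3}Q.
$$
Take $A=\max\{|a|,|a'|\}$, $B=\max\{|b|,|b'|\}$ and $\lambda=5\eps^3$. The numbers $|b|$ and $|b'|$ differ by a factor less than $2$, so $AB\le2\sigma Q$ and $QBw\le2\sigma$. Also $A,B\le Q$ and $4\lambda^2AB\le200\eps^{10}Q$. Thus \eqref{eq:two-lines} holds, and $\ell'=\pm\ell$. Comparing $\ell(\theta)$ with $\ell(\theta')$ gives
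$$
 |\zeta-\zeta'|\le2w+\eps|S|\le3\eps|S|.
$$
One strip therefore covers all these points.

\medskip
\noindent\emph{Step 2: the line attached to a point obstacle.}
Now let the obstacle be $v=(n,p,r)$. Put $X=\max\{|x|,\tau\sqrt{c/Q}\}$ and $Y=c/(QX)$. Using \eqref{eq:vertical} when $\tau=0$, we have
\begin{equation}\label{eq:XY}
 |x|\le X\le1,\qquad |y|\le Y\le1,\qquad \tau Y\le X,\qquad
 Y=nw,\qquad nX=\frac c{Qw}.
\end{equation}
Among the nonzero forms passing through $v$, fix one, $\ell$, that minimizes
$$
 \Lambda=\max\left\{\frac{|a|}{nY},\frac{|b|}{nX}\right\}.
$$
This form is primitive, and
\begin{equation}\label{eq:attached}
 |\ell(\theta)|\le2\Lambda XY=\frac{2\Lambda c}Q,\qquad
 |ab|\le\Lambda^2cQ,\qquad
 H(\ell)\le\frac{\Lambda c}{Qw}.
\end{equation}

We claim that $\Lambda\ge\eps^{-2}$. If not, then $|\ell(\theta)|\le\sigma/Q$ and $|ab|\le\sigma Q$. Also $\max\{|a|,|b|\}\le Q$. This is clear if $ab\ne0$; if $ab=0$, primitivity shows that the nonzero one of $a,b$ divides $n$. So $\ell$ is a line obstacle of width at least $\sigma w/(\Lambda c)>w$, which is impossible.

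Assign to $\theta$ the integer $k\ge k_0$ with
$$
 K^2\le\Lambda<4K^2.
$$
With $g=\gcd(n,p)$, the form $(-p/g,n/g,0)$ passes through $v$. Hence $\Lambda\le1/(gY)=1/(gnw)$. This proves \eqref{eq:gcd} and $4^kw\le1$.

\medskip
\noindent\emph{Step 3: one strip for each dyadic range of $n$.}
Suppose that $n$ and $n'$ lie in the same range $[2^i,2^{i+1})$. Then $X'\le4X$, $Y'\le4Y$ and $n'|S|\le4KY$. Evaluating $v'$ at $\theta$ rather than at $\theta'$, we find
$$
 |n'\xi-p'|\le X'+\tau n'|S|\le8KX,\qquad
 |n'\zeta-r'|\le Y'+n'|S|\le8KY.
$$
By \eqref{eq:cross-points}, the form $v\times v'$ has $|a|\le10KnY$ and $|b|\le10KnX$. Since $10K<K^2\le\Lambda$, this form is zero, and so $v'=v$. As $|\zeta-r/n|\le w\le|S|/K$, one strip covers all points with $n$ in the given range.

The condition $K^{-5}Q<n\le Q$ allows $O(k)$ dyadic ranges. So does the condition $X<\tau KY$, since it forces $\tau=1$ and
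$$
 1\le\frac XY=\frac c{Qn^2w^2}<K.
$$
It remains to cover the points for which
\begin{equation}\label{eq:remaining}
 n\le K^{-5}Q,\qquad \tau KY\le X.
\end{equation}

\medskip
\noindent\emph{Step 4: the remaining points share their attached line.}
For two points satisfying \eqref{eq:remaining}, put
$$
 A=\max\{\Lambda nY,\Lambda'n'Y'\},\qquad
 B=\max\{\Lambda nX,\Lambda'n'X'\},\qquad \lambda=K^3\sigma.
$$
From \eqref{eq:XY} and \eqref{eq:remaining} we get $\tau A\le B$ and
$$
 A\le8K^{-8}Q^2w,\qquad B\le\frac{8K^2c}{Qw},\qquad
 AB\le64K^{-6}cQ,\qquad \max\{A,B\}\le4K^{-3}Q.
$$
These bounds imply \eqref{eq:two-lines}. By \eqref{eq:attached}, $|\ell(\theta)|\le\lambda/Q$ and
$$
 |\ell'(\theta)|\le|\ell'(\theta')|+2H(\ell')|S|\le\frac{24K^3c}Q\le\frac\lambda Q.
$$
Lemma~\ref{lem:two-lines} gives $\ell'=\pm\ell$. Thus all remaining points have, up to sign, the same attached form $\ell=(m,a,b)$.

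For those with $\Lambda=|a|/(nY)$, we have $n^2=|a|/(\Lambda w)$, where $K|S|/2<\Lambda w<4K|S|$. This allows $O(1)$ dyadic ranges of $n$, and Step~3 applies. The others have $\Lambda=|b|/(nX)$. For them, \eqref{eq:attached} and \eqref{eq:remaining} give
$$
 |\ell(\theta)|\le2|b|w,\qquad \tau|a|\le\tau\Lambda nY\le|b|/K.
$$
Any two of them therefore satisfy $|\zeta-\zeta'|\le2w+2w'+|S|/K\le5|S|/K$, and one more strip suffices.
\end{proof}

\section{The planar construction}\label{sec:plane}

Throughout this section $\tau=1$. Proposition~\ref{prop:strips} does not deal with slanted obstacles. We handle them by changing the level, using the following uniqueness statement.

\begin{lemma}\label{lem:unique}
If $W(\theta,Q)<\rho$, then any two forms satisfying
$$
 H(\ell)\le\min\left\{2\sqrt{\eps^3Q},\frac{2\sigma}{Q\rho}\right\},
 \qquad |\ell(\theta)|\le\frac{10\sigma}Q
$$
are proportional.
\end{lemma}

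\begin{proof}
Apply Lemma~\ref{lem:two-lines} with $A=B$ equal to the displayed minimum and $\lambda=10\sigma$. We have $2AB\le8\eps^3Q$, $2\lambda B\le40\sigma Q$, $4\lambda^2AB\le1600\eps^3cQ$ and $QB\,W(\theta,Q)<2\sigma$.
\end{proof}

\begin{proposition}\label{prop:plane}
The set $\R^2\setminus(\cU\cup\cR)$ is thin.
\end{proposition}

\begin{proof}
Fix $\gamma$ and $\eta$.

\medskip
\noindent\emph{Step 1: levels and strips.}
We assign a level $Q(S)$ to every dyadic square, working from large squares to small ones. Squares of side $1$ are \emph{initial}, and every initial square has $Q(S)=(2/|S|)^4$. Given $Q(S)$, there are three cases.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $|S|\le c/Q(S)^2$, then $S$ is \emph{final}, and its four children are initial.
\item If $S$ is not final and some point of $S$ has, at level $Q(S)$, a slanted obstacle with width in $[|S|/2,|S|)$, then $S$ is \emph{doubling}, and its children have level $2Q(S)$.
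\item Otherwise the children of $S$ have level $Q(S)$.
\end{enumerate}
Put
$$
 \cF(S)=\bigcup_{k\ge k_0}\ \bigcup_{0\le s\le k+1}\cF\bigl(S,2^sQ(S),k\bigr).
$$
Then $\sum_{T\in\cF(S)}|T|^\gamma\ll|S|^\gamma\sum_{k\ge k_0}k^22^{-\gamma k}$, so the inequality in \eqref{eq:thin} holds for large $k_0$.

Let $\theta$ be a point that is not covered. We must show that $\theta\in\cU\cup\cR$. Let $S_j\ni\theta$ be the dyadic square of side $\rho_j=2^{-j}$, and put $Q_j=Q(S_j)$ and $W_j=W(\theta,Q_j)$.

If $S_j$ is doubling, fix an obstacle $\ell_j$ as in (b). It is slanted, so $\eps H(\ell_j)^2<|ab|\le\sigma Q_j$. This and the condition on its width give
\begin{equation}\label{eq:trigger}
 H(\ell_j)<\sqrt{\eps^3Q_j},\qquad
 \frac\sigma{Q_j\rho_j}<H(\ell_j)\le\frac{2\sigma}{Q_j\rho_j},\qquad
 |\ell_j(\theta)|\le\frac\sigma{Q_j}+2H(\ell_j)\rho_j\le\frac{5\sigma}{Q_j}.
\end{equation}

\medskip
\noindent\emph{Step 2: passing to the next square.}
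Suppose that $S_j$ is not final, that $W_j<\rho_j$, and that $W_{j+1}\ge\rho_{j+1}$. Consider a widest obstacle for $\theta$ at level $Q_{j+1}$. We show that it is not slanted and that $W_{j+1}<\rho_j$.

If $S_j$ is not doubling, then $W_{j+1}=W_j\in[\rho_j/2,\rho_j)$, and a slanted obstacle of this width is excluded by (b).

Let $S_j$ be doubling, and put $Q=Q_j$ and $M=\sqrt{\eps^3Q}$. If the obstacle were a slanted form $\ell$, it would satisfy $H(\ell)<\sqrt2M$, $H(\ell)\le\sigma/(Q\rho_j)$ and $|\ell(\theta)|\le\sigma/Q$. Lemma~\ref{lem:unique} and \eqref{eq:trigger} would give $\ell=\pm\ell_j$. But the width of $\ell_j$ at level $2Q$ is less than $\rho_j/2$. So the obstacle is not slanted.

If it is also an obstacle at level $Q$, then its width at that level is at least $W_{j+1}$, whence $W_{j+1}\le W_j<\rho_j$. Otherwise there are two possibilities. It may be a point obstacle with $n>Q$, and then its width is at most $\sqrt c\,Q^{-3/2}\le\sigma/(QM)$. Or it is a line obstacle with $H(\ell)>Q$ or with $\sigma Q<|ab|\le\eps H(\ell)^2$. Then $H(\ell)>M$, and again its width is at most $\sigma/(QM)$. By \eqref{eq:trigger}, $\sigma/(QM)<\rho_j$, as required.

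\medskip
\noindent\emph{Step 3: $W_j<\rho_j$ for every $j$.}
All widths at level $Q$ are at most $Q^{-1/2}$, so the inequality holds whenever $S_j$ is initial. Suppose that it first fails at $j+1$. Then $S_j$ is not final and Step~2 applies. By Proposition~\ref{prop:strips}, there are $k\ge k_0$ and $i\ge0$ such that $\theta$ lies in a strip of $\cF(S_i,Q_{j+1},k)$ and
$$
 2^kW_{j+1}\le\rho_i<2^{k+1}W_{j+1},\qquad 4^kW_{j+1}\le1.
$$
Since $\rho_{j+1}\le W_{j+1}<\rho_j$, we have $j-k\le i\le j$. Let $h\le j$ be the last index for which $S_h$ is initial. Then $Q_{j+1}\ge Q_h$, and
$$
 \rho_i<2W_{j+1}^{1/2}\le2Q_h^{-1/4}=\rho_h.
$$
Thus $i>h$, and consequently $Q_{j+1}=2^sQ_i$ with $0\le s\le k+1$. The strip belongs to $\cF(S_i)$, so $\theta$ is covered. This is a contradiction.

\medskip
\noindent\emph{Step 4: conclusion.}
If $S_j$ is final, then $W_j<c/Q_j^2$ by Step~3. If there are infinitely many such $j$, the corresponding levels tend to infinity, and \eqref{eq:goal} gives $L(\theta)\ge c$.

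Otherwise $\rho_j>c/Q_j^2$ for all large $j$. Then $Q_j\to\infty$, so infinitely many $S_j$ are doubling. Let $j<j'$ be consecutive large indices of doubling squares. Then $Q_{j'}=2Q_j$ and $Q_{j'}\rho_{j'}\le Q_j\rho_j$. By \eqref{eq:trigger} and Step~3, Lemma~\ref{lem:unique} applies to $\ell_j$ and $\ell_{j'}$ with $(Q,\rho)=(Q_{j'},\rho_{j'})$. Hence all these forms agree up to sign with one primitive form $\ell$. Since $|\ell(\theta)|\le5\sigma/Q_j$ for arbitrarily large $j$, we get $\ell(\theta)=0$ and $\theta\in\cR$.
\end{proof}

\section{Winning on curves}\label{sec:curves}

Proposition~\ref{prop:plane} takes care of a curve wherever its tangent is neither horizontal nor vertical. The remaining parameters may form a set of positive measure. They are the subject of the next proposition, which includes the case of a constant function $f$.

\begin{proposition}\label{prop:flat}
Let $Z\subset\R$ and $M\ge1$, and let $f:Z\to\R\setminus\Q$ satisfy
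$$
 |f(\zeta)-f(\zeta')|\le M|\zeta-\zeta'|^2\qquad(\zeta,\zeta'\in Z).
$$
Then $\{\zeta\in Z:(f(\zeta),\zeta)\notin\cU\}$ is thin.
\end{proposition}

\begin{proof}
Fix $\gamma\in(0,1)$ and $\eta>0$. We take $k_0$ so large that $32M\eps^3\le1$, and write $k'=\lceil\gamma k\rceil\le k$.

\medskip
\noindent\emph{Step 1: rational approximations to $f$.}
Call a dyadic interval $J_0$ meeting $Z$ \emph{eligible} if there is a reduced fraction $\xi_*=p_*/q_*$ with $q_*\ge4$ and
$$
 \frac1{2Mq_*}<|J_0|\le\frac1{Mq_*},\qquad
 |f(\zeta)-\xi_*|\le\frac2{q_*^2}\quad(\zeta\in J_0\cap Z).
$$
Fix one such fraction for each eligible interval, and put $Q=\lfloor q_*/4\rfloor$. For $1\le n\le Q$ we have $\|n\xi_*\|\ge1/q_*\ge1/(8Q)$, so $\xi_*$ satisfies \eqref{eq:vertical}. For these $n$ and for $\zeta\in J_0\cap Z$, we also have $n|f(\zeta)-\xi_*|\le1/(2q_*)$. Hence
\begin{equation}\label{eq:compare}
 \tfrac12|n\xi_*-p|\le|nf(\zeta)-p|\le2|n\xi_*-p|\qquad(p\in\Z).
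\end{equation}

We now form \emph{rounds}, working from long intervals to short ones. An eligible interval $J_0$ that does not yet belong to a round opens a new one. This round consists of $J_0$ and its dyadic subintervals of length at least $c/Q^2$, and it carries the data $(\xi_*,Q)$ of $J_0$. Rounds are finite and have no members in common.

If $\zeta\in Z$, then every convergent of $f(\zeta)$ with denominator at least $4$ produces an eligible interval containing $\zeta$. Thus $\zeta$ lies in infinitely many intervals that open a round, and their levels $Q$ tend to infinity.

\medskip
\noindent\emph{Step 2: two families of intervals.}
Suppose that $J$ belongs to a round with data $(\xi_*,Q)$. For each $k\ge k_0$ with $2^{k-k'}|J|\le1$, let $S$ be the cell of $\{\xi_*\}\times\R$ of side $2^{k-k'}|J|$ that contains $\{\xi_*\}\times J$. Attach to $J$ the projections of the strips in $\cF(S,Q,k)$ to the second coordinate. These are $O(k)$ intervals of length $5\cdot2^{-k'}|J|$. We call them intervals of the \emph{first kind}.

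Next let $J$ be any dyadic interval meeting $Z$, and let $k\ge k_0$. Consider the triples $(n,p,r)\in\Z^3$ with $n\ge1$ such that, with $g=\gcd(n,p)$ and for some $\zeta\in J\cap Z$,
\begin{equation}\label{eq:second}
 \frac1{2ng}<|J|\le\frac1{ng},\qquad
 n|nf(\zeta)-p|\le2^{k'+1},\qquad
 \left|\zeta-\frac rn\right|\le\frac{4^{-k}}{ng}.
\end{equation}
For each value $r/n$ that occurs, attach to $J$ the interval with centre $r/n$ and length $4^{1-k}|J|$. These are the intervals of the \emph{second kind}.

To count them, fix $\xi_0\in f(J\cap Z)$. The primitive pair $(q,u)=(n/g,p/g)$ satisfies
$$
 0<q\le|J|^{-1},\qquad |q\xi_0-u|\le(2^{k'+2}+M)|J|.
$$
This region has area $O(M2^{k'})$. When its primitive points are ordered by slope, consecutive ones form with the origin non-overlapping triangles of area at least $1/2$. So there are $O(M2^{k'})$ possible pairs $(q,u)$. For fixed $q$ we have $qg^2\le|J|^{-1}$, so two distinct values $r/(qg)$ and $r'/(qg')$ differ by at least $1/(qgg')\ge|J|$. All values lie within $|J|$ of $J$. Hence there are $O(M2^{k'})$ intervals of the second kind for given $J$ and $k$.

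Altogether, the family $\cF(J)$ of intervals attached to $J$ satisfies
$$
 \sum_{T\in\cF(J)}|T|^\gamma
 \ll|J|^\gamma\sum_{k\ge k_0}\left(k2^{-\gamma^2k}+M2^{\gamma k}4^{-\gamma k}\right).
$$
The series converges, so the inequality in \eqref{eq:thin} holds for large $k_0$.

\medskip
\noindent\emph{Step 3: points that are not covered.}
Suppose that $\zeta\in Z$ is not covered. Let $J_0\ni\zeta$ open a round with data $(\xi_*,Q)$, and put $w=W((\xi_*,\zeta),Q)$, computed in the vertical setting. We claim that $w<c/Q^2$.

If not, take $k$ and $S$ from Proposition~\ref{prop:strips}, and let $J\ni\zeta$ be the dyadic interval of length $2^{k'-k}|S|$. Then
$$
 c/Q^2\le2^{k'}w\le|J|<2^{k'+1}w.
$$
If $|J|\le|J_0|$, then $J$ belongs to the round, and $\zeta$ is covered by an interval of the first kind. Hence $|J|>|J_0|>1/(16MQ)$, which gives
\begin{equation}\label{eq:wide}
 32M2^{k'}Qw>1.
\end{equation}
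This rules out the alternative $k=k_0$, $w\le\sigma/Q$, because the left side would then be at most $32M\eps^3$. So $w=c/(Qn|n\xi_*-p|)$ for a point obstacle satisfying \eqref{eq:gcd}. Now \eqref{eq:wide} gives $n|n\xi_*-p|<32Mc2^{k'}\le2^{k'}$. By \eqref{eq:compare} and \eqref{eq:gcd}, the conditions \eqref{eq:second} hold for the dyadic interval containing $\zeta$ with length in $(1/(2ng),1/(ng)]$. Thus $\zeta$ is covered by an interval of the second kind. This contradiction proves the claim.

By \eqref{eq:goal} and \eqref{eq:compare},
$$
 Q\min_{1\le n\le Q}\|nf(\zeta)\|\,\|n\zeta\|>\frac c2.
$$
By Step~1 this holds for arbitrarily large $Q$, so $(f(\zeta),\zeta)\in\cU$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:curves}]
Let $\varphi=(\varphi_1,\varphi_2):I\to\R^2$ be a regular $C^{1,1}$ curve, and put $E=\{t\in I:\varphi(t)\notin\cU\cup\cR\}$. By Lemma~\ref{lem:thin}, it suffices to write $E$ as a countable union of thin sets.

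The set where $\varphi_1'\varphi_2'\ne0$ is a countable union of compact intervals on which both coordinates are bi-Lipschitz. The part of $E$ in each of them is thin by Proposition~\ref{prop:plane} and Lemma~\ref{lem:thin}(ii).

The set where $\varphi_1'=0$ is covered by countably many compact intervals $I'\subset I$ on which $\varphi_2$ is bi-Lipschitz and $\varphi_1'$ is Lipschitz. Put $E'=\{t\in E\cap I':\varphi_1'(t)=0\}$. For $t,t'\in E'$,
$$
 |\varphi_1(t)-\varphi_1(t')|\ll_{\varphi,I'}|t-t'|^2\ll_{\varphi,I'}|\varphi_2(t)-\varphi_2(t')|^2,
$$
and $\varphi_1(t)$ is irrational because $\varphi(t)\notin\cR$. Proposition~\ref{prop:flat}, applied to $f=\varphi_1\circ\varphi_2^{-1}$ on $Z=\varphi_2(E')$, shows that $\varphi_2(E')$ is thin. Hence $E'$ is thin by Lemma~\ref{lem:thin}(ii). The set where $\varphi_2'=0$ is treated by exchanging the coordinates.

The second assertion follows from the first, from $\cU\cap\cR=\varnothing$, and from the countable intersection property.
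\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
For the curves in (i), the set $\varphi^{-1}(\cR)$ is countable, so Theorem~\ref{thm:curves} applies.

For (ii), a regular $C^2$ curve whose curvature vanishes identically lies in a line, and this case follows from (i). Any other regular $C^2$ curve has an open arc that meets every line in at most two points. The set $\cU$ is absolutely winning on that arc, and so meets it in a set of dimension $1$.

For (iii), let $F$ be $[0,1]$ or $F_A$. The set $F$ is compact and Ahlfors regular; for $F_A$ see \cite{MU}. By (i), for every $\xi\in E$ the set $\{\zeta\in F:(\xi,\zeta)\in\cU\}$ has dimension $\dimH F$. Marstrand's slicing inequality states that a planar set whose vertical sections over all points of $E$ have dimension at least $s$ has dimension at least $\dimH E+s$ \cite[Chapter~7]{Falconer}. This gives the lower bounds. The upper bounds follow from $\dimH(E\times F)\le\dimH E+\overline{\dim}_{\mathrm B}F$, since the box and Hausdorff dimensions of $F$ agree and $\R$ is a countable union of unit intervals.
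\end{proof}

\section{Sharpness of the hypotheses}\label{sec:sharp}

One example proves both Theorem~\ref{thm:sharp} and the necessity part of Theorem~\ref{thm:directions}. Consider the numbers
$$
 \xi=[0;A_1,A_2,\ldots],\qquad 100^k\le A_k\le2\cdot100^k\quad(k\ge1).
$$
Let $p_k/q_k$ be the convergents of $\xi$, with $p_0=0$, $q_0=1$ and $q_{-1}=0$. Associate with $\xi$ the Ostrowski-type series
$$
 \zeta=\sum_{i\ge0}(q_i\xi-p_i).
$$
Let $\Gamma$ be the set of all these pairs $(\xi,\zeta)$, and let $Z$ be the set of their second coordinates. The terms of the series alternate in sign and decrease in modulus. So, with $s_k=q_0+\dots+q_k$ and $m_k=p_0+\dots+p_k$,
\begin{equation}\label{eq:tail}
 |\zeta-s_k\xi+m_k|\le\frac1{q_{k+2}},\qquad q_k\le s_k\le2q_k.
\end{equation}

\begin{lemma}\label{lem:example-arith}
The set $\Gamma$ is disjoint from $\cU\cup\cR$.
\end{lemma}

\begin{proof}
Given a large $Q$, choose $k$ with $\sqrt{q_kq_{k+1}}\le Q<\sqrt{q_{k+1}q_{k+2}}$, and choose $1\le n\le Q$ with $\|n\xi\|\le1/Q$. By \eqref{eq:tail},
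$$
 Q\|n\xi\|\,\|n\zeta\|\le\|n\zeta\|\le\frac{2q_k}Q+\frac Q{q_{k+2}}
 \le2A_{k+1}^{-1/2}+A_{k+2}^{-1/2}.
$$
This tends to zero, so $(\xi,\zeta)\notin\cU$.

Suppose that $m+a\xi+b\zeta=0$ for a nonzero integer triple. Then $b\ne0$, since $\xi$ is irrational, and \eqref{eq:tail} gives $\|(a+bs_k)\xi\|\le|b|/q_{k+2}$. For large $k$ we have $0<|a+bs_k|<q_{k+1}$, so the left side is at least $|q_k\xi-p_k|>1/(2q_{k+1})$. This contradicts $q_{k+2}/q_{k+1}\to\infty$.
\end{proof}

\begin{lemma}\label{lem:example-geom}
The set $\Gamma$ is compact. For every $\alpha\in(0,1)$, any two of its points satisfy
\begin{equation}\label{eq:holder}
 |\xi-\xi'|\ll_\alpha|\zeta-\zeta'|^{1+\alpha}.
\end{equation}
Moreover, there is $\kappa>0$ such that for every $\zeta\in Z$ and $0<\rho\le1$ there is $\zeta'\in Z$ with
\begin{equation}\label{eq:perfect}
 \kappa\rho\le|\zeta-\zeta'|\le\rho/4.
\end{equation}
\end{lemma}

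\begin{proof}
The pair $(\xi,\zeta)$ depends continuously on the sequence $(A_k)$, so $\Gamma$ is compact. Suppose that $\xi$ and $\xi'$ share exactly their first $k\ge0$ partial quotients. Put
$$
 d=|A_{k+1}-A'_{k+1}|,\qquad N=100^{k+1},\qquad u_k=\frac1{N^2q_k}.
$$
Let $t=[A_{k+1};A_{k+2},\ldots]$, and define $t'$ in the same way. Then $d/2\le|t-t'|\le2d$ and
$$
 |\xi-\xi'|=\frac{|t-t'|}{(q_kt+q_{k-1})(q_kt'+q_{k-1})}.
$$
Both factors in the denominator lie in $[Nq_k,3Nq_k]$. Hence $du_k/18\le q_k|\xi-\xi'|\le2du_k$. For each of the two points the error in \eqref{eq:tail} is at most $u_k/100$, and therefore
\begin{equation}\label{eq:gaps}
 \frac{du_k}{30}\le|\zeta-\zeta'|\le5du_k,\qquad
 |\xi-\xi'|\le\frac{60}{q_k}|\zeta-\zeta'|.
\end{equation}
Since $q_k\ge100^{k(k+1)/2}$, we have $1/q_k\ll_\alpha u_k^\alpha\ll|\zeta-\zeta'|^\alpha$. This proves \eqref{eq:holder}.

For fixed $\xi$ and $k$, every integer $1\le d\le N/2$ arises from some $\xi'$. The smallest of the resulting numbers $du_k$ is $u_k$. The largest of the corresponding numbers for $k+1$ is
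$$
 50Nu_{k+1}=\frac1{200Nq_{k+1}}\in\left[\frac{u_k}{600},u_k\right].
$$
So these numbers, arranged in decreasing order, start at $1/200$, tend to zero, and have consecutive ratios at most $600$. Together with \eqref{eq:gaps}, this proves \eqref{eq:perfect}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
By \eqref{eq:holder}, $\Gamma=\{(f(\zeta),\zeta):\zeta\in Z\}$ for a function $f$ on $Z$. Extend $f$ to each bounded gap of $Z$ by the cubic polynomial that has the given values and zero derivative at both ends. Extend it by constants to the two unbounded gaps. On a gap of length $h$, \eqref{eq:holder} gives $|f''|\ll_\alpha h^{\alpha-1}$. Thus $f'$ is $\alpha$-H\"older on the gaps, uniformly, and vanishes at their ends. Using \eqref{eq:holder} again, we get $|f(t)-f(\zeta)|\ll_\alpha|t-\zeta|^{1+\alpha}$ for $\zeta\in Z$ and $t\in\R$. Hence $f'=0$ on $Z$, and $\varphi(t)=(f(t),t)$ is a regular $C^{1,\alpha}$ curve for every $\alpha<1$.

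Let $\beta<\kappa/4$. Bob plays intervals of radius $\rho_i=\beta^i$ with centres in $Z$. If his current centre is $\zeta$, he takes $\zeta'$ from \eqref{eq:perfect} with $\rho=\rho_i$. One of $\zeta,\zeta'$ is at distance greater than $2\beta\rho_i$ from the point chosen by Alice, and it is a legal next centre. The outcome lies in $Z$, and $\varphi(Z)=\Gamma$ misses $\cU\cup\cR$ by Lemma~\ref{lem:example-arith}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:directions}]
If $D$ contains both coordinate directions, then $\cU\cup\cR$ is $D$-winning by Proposition~\ref{prop:plane} and Lemma~\ref{lem:thin}(iii). The statement on bi-Lipschitz functions follows from the same proposition and Lemma~\ref{lem:thin}(ii),\,(iii).

Conversely, suppose that $D$ omits a coordinate direction. By symmetry we may assume that it omits the vertical one. By \eqref{eq:holder}, short chords of $\Gamma$ are nearly vertical. Since $D$ is closed, there are $\rho_0\in(0,1]$ and $\vartheta>0$ such that every chord with $0<|\zeta-\zeta'|\le\rho_0$ satisfies $|\xi-\xi'|\le|\zeta-\zeta'|$ and makes an angle at least $\vartheta$ with each direction in $D$.

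Let $\beta<(\kappa\sin\vartheta)/4$. Bob plays discs of radius $\rho_i=\beta^i\rho_0$ with centres in $\Gamma$. Given the current centre $\theta$, \eqref{eq:perfect} provides $\theta'\in\Gamma$ with $\kappa\rho_i\le|\theta-\theta'|\le\rho_i/2$. The distances from $\theta$ and $\theta'$ to Alice's line add up to at least $\kappa\rho_i\sin\vartheta>4\beta\rho_i$, so one of the two points is a legal next centre. The outcome lies in $\Gamma$, and $\cU\cup\cR$ is not $D$-winning.
\end{proof}

\end{document}
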